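\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\ensuremath{\mathtt{M}_{\alpha}(\gamma)}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\REV}{\mathrm{REV}}
\newcommand{\VCG}{\mathrm{REV}_{\mathrm{vcg}}}
\newcommand{\ac}{w^{\mathrm{ac}}}
\newcommand{\sv}{w^{\mathrm{sv}}}
\newcommand{\W}{W^{\mathrm{sv}}}

\title{A Short Analysis of Ad Slotting With Cancellations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A publisher who sells ad slots in advance may want to cancel a reservation, and compensate its holder, when a better offer arrives. Constantin, Feldman, Muthukrishnan and P\'al gave an online mechanism for this setting. Their main result is that it has good incentives and is constant-competitive with both the optimal efficiency and the VCG revenue.

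We give a short, self-contained proof of this result for every matroid and every arrival order. Each bidder is assigned one number, chosen so that in every round the mechanism discards the candidate whose number is smallest. Efficiency and revenue then follow by exchanging single elements between bases. The proof also improves the efficiency constant, and one example shows that both constants are now exact.
\end{abstract}

\section{Introduction}

Advertisers plan their campaigns early and want a prompt answer when they ask for a slot. A publisher who answers promptly risks selling the slot just before a much larger bid appears. The mechanism \M{} of Constantin et al.~\cite{CFMP} lets a new bidder displace an old one by outbidding it by a factor of more than $1+\gamma$. The displaced bidder receives an $\alpha$ fraction of its bid. Each winner's price is based on its \emph{survival weight}, the threshold bid at which it would have kept its reservation to the end.

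Survival weights are what make the analysis difficult. They are defined through runs of the mechanism that never took place, they depend on later arrivals, and they can be far below the winning bids. The proof in~\cite{CFMP} controls them by following each loser through time with a growing set of bidders that dominates it. It then reruns the mechanism on altered bids to obtain efficiency, and appeals to a monotonicity property of VCG to obtain revenue. We show that all three steps can be dropped. Our contributions are as follows.

\medskip\noindent
{\bf (i)} We give each bidder a \emph{level}. This is its survival weight if it wins, its bid if it is displaced, and its bid divided by $1+\gamma$ if it is turned away. The mechanism's own rule says that the bidder who leaves in a round has the lowest level among those who could have left (Lemma~\ref{lem:local}). Hence the winners form a basis of maximum total level (Lemma~\ref{lem:basis}).

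\medskip\noindent
{\bf (ii)} From this we derive the whole main result of~\cite{CFMP}, namely Theorems~1, 2 and~4 of its arXiv version. Write
\[
q=1+\gamma,\qquad \kappa=1-\alpha-\alpha/\gamma .
\]
\begin{itemize}
\item Honesty is individually rational, dominates underbidding, and is a best response for honest winners (Theorem~\ref{thm:inc}).
\item If nobody underbids and total bidder utility is non-negative, the winners' true value is at least $\kappa/(q+\kappa)$ of the optimum (Theorem~\ref{thm:eff}). The constant in~\cite{CFMP} is the smaller $\kappa/(q+q\kappa)$.
\item Net revenue is at least $\kappa/q$ of the VCG revenue (Theorem~\ref{thm:rev}).
\end{itemize}

\noindent
{\bf (iii)} We show that neither constant can be increased for this mechanism (Example~\ref{ex:tight}).

\medskip
Beyond the definitions, the one tool we need is the symmetric exchange property of bases. Its three-sentence proof is in the Appendix.

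\section{Related Work}

The model, the mechanism and the guarantees come from Constantin et al.~\cite{CFMP}, who adapted the allocation rule from McGregor's streaming algorithm for matchings~\cite{McGregor}. We also take from~\cite{CFMP} the plan of finding auxiliary weights for which the winners are optimal, and the observation that winners' bids can vary above their thresholds without affecting the outcome. Their auxiliary weights divide \emph{every} losing bid by $q$. A rejected bidder can then outweigh the bidder who blocked it, if the latter is displaced afterwards, so the comparison has to be pursued through later rounds. With levels it is settled in the round where it occurs.

Babaioff, Hartline and Kleinberg~\cite{BHK} independently found the same allocation rule for matroids, and proved its competitive ratio optimal among deterministic algorithms. As we recall their argument, it too compares the algorithm with a greedy solution after scaling down the rejected bids, and we claim no novelty for that device. Their bidders are not strategic, and their guarantee is in terms of the winners' bids. What we add is that survival weights fit into the same round-by-round comparison, and that one inequality then controls both true values and VCG payments.

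Ashwinkumar and Kleinberg~\cite{AK} determined the best randomized ratio. Ashwinkumar~\cite{Ash} treated intersections of matroids by a charging scheme, and Ekbatani, Feng and Niazadeh~\cite{EFN} treated more general allocation problems by primal-dual methods. These papers also study the optimization problem, without survival weights or prices.

Two of our steps are classical. Discarding a lightest element of a circuit preserves the optimum; this is the ``red rule'' for spanning trees~\cite{Tarjan}. Relating VCG payments to single exchanges is standard for matroid auctions; see, e.g., Cary et al.~\cite{Cary}.

\section{Model and Mechanism}

\subsection{Model Basics}

Bidders $1,\dots,n$ arrive in this order. Bidder $i$ has a private value $v(i)\ge0$ and bids $w(i)\ge 0$. The sets of bidders that can be served together are the independent sets of a matroid. In ad slotting each bidder wants one slot from a known choice set, and a set is independent if its members can be matched to distinct slots.

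As in~\cite{CFMP}, we add a basis $A_0$ of \emph{dummy} bidders whose bids, values and payments are zero. In ad slotting there are as many dummies as slots and each accepts any slot, so the bases are the perfect matchings. For a general matroid, the dummies are parallel copies of the elements of one basis.

We write $B+i$ and $B-i$ for adding and removing an element, and $u(B)=\sum_{i\in B}u(i)$. All weight vectors $u$ are non-negative and vanish on dummies. The largest weight of an independent set is $\OPT[u]$. It is attained by a basis, since any independent set can be completed with dummies.

\begin{fact}[Symmetric exchange~\cite{Brualdi}]\label{fact}
If $B,B'$ are bases and $e\in B\setminus B'$, there is $f\in B'\setminus B$ such that $B-e+f$ and $B'-f+e$ are both bases.
\end{fact}

\subsection{The \M{} Mechanism}

The parameters satisfy $\gamma>0$ and $0<\alpha<\gamma/(1+\gamma)$, so $\kappa>0$. The mechanism holds a basis $A_t$ after round $t$. When bidder $t$ arrives, the \emph{candidates} to leave are
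\[
C_t=\{\,b\in A_{t-1}+t:\ A_{t-1}+t-b\text{ is a basis}\,\}.
\]
The newcomer $t$ is always a candidate and has \emph{score} $w(t)/q$. Every other candidate $b$ has score $w(b)$. The candidate $\ell_t$ of lowest score leaves for good, and $A_t=A_{t-1}+t-\ell_t$. The newcomer leaves if it ties for lowest. Other ties, which~\cite{CFMP} leaves unspecified, are broken by any fixed order on the bidders.

If $\ell_t=t$, then $t$ is \emph{rejected}. Otherwise $t$ is \emph{accepted}, while $\ell_t$ is \emph{bumped} and paid $\alpha w(\ell_t)$. Thus $t$ is accepted exactly when its bid exceeds $q$ times the lowest bid it can replace, which is the rule of~\cite{CFMP}. Let $R$ be the set of bumped bidders and $S=A_n$ the set of \emph{survivors}. Both may contain dummies.

\begin{definition}
With all other bids fixed, let $\ac(i)$ be the infimum of the bids with which $i$ is accepted, and $\sv(i)$ the infimum of those with which it survives. For dummies put $\sv=0$. Let $\W=\sv(S)$.
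\end{definition}

A survivor $s$ pays $p_s=(1-\alpha)\sv(s)$ if $\ac(s)<\sv(s)$, and $p_s=\sv(s)$ otherwise. We use only that $p_s$ does not depend on the bid with which $s$ survives, and that
\begin{equation}\label{eq:price}
(1-\alpha)\sv(s)\le p_s\le \sv(s)\le w(s).
\end{equation}
A survivor's utility is $v(s)-p_s$, and a rejected bidder's is $0$. A bumped bidder $r$ loses an $\alpha$ fraction of its value, so its utility is $\alpha(w(r)-v(r))$. The seller's net revenue is $\REV=\sum_{s\in S}p_s-\alpha w(R)$.

\section{Incentive Properties}

\begin{theorem}\label{thm:inc}
In \M{}, an honest bidder has non-negative utility, and honesty weakly dominates every lower bid. An honest bidder who survives is best-responding.
\end{theorem}

The theorem rests on the following lemma, which is the only place where we compare two runs of the mechanism.

\begin{lemma}\label{lem:raise}
Fix all bids except that of a non-dummy bidder $i$. If $i$ survives with some bid, it survives with every higher bid. All bids with which it survives produce the same sequence $(C_t,\ell_t)_{t\le n}$.
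\end{lemma}

\begin{proof}
Let $i$ survive with bid $x$, and let $x'>x$. Suppose the two runs share $A_{t-1}$; then they share $C_t$. Under $x$, the candidate who leaves is not $i$. Passing to $x'$ can only raise the score of $i$ and changes no other score, so the same candidate leaves. By induction the runs agree in every round.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inc}]
An honest bidder $i$ gets utility $0$ if it is rejected or bumped, and at least $0$ if it survives, by~\eqref{eq:price}. Consider a bid $x<v(i)$. If $x$ does not survive, it yields $0$ or $\alpha(x-v(i))<0$. If it survives, then by Lemma~\ref{lem:raise} so does $v(i)$, at the same price. This proves dominance. Finally, if $v(i)$ survives, then so does every higher bid, again at the same price, so overbidding gains nothing either.
\end{proof}

\section{Efficiency of \M}

\begin{theorem}\label{thm:eff}
Suppose that $w(i)\ge v(i)$ for all $i$ and that the bidders' utilities have a non-negative sum. Then
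\[
v(S)\ \ge\ \frac{\kappa}{q+\kappa}\,\OPT[v]\ \ge\ \frac{1-\alpha-\alpha/\gamma}{(2-\alpha-\alpha/\gamma)(1+\gamma)}\,\OPT[v].
\]
\end{theorem}

We prove this through three lemmas, which hold for arbitrary bids and serve for revenue as well.

\begin{definition}
The \emph{level} of bidder $i$ is
\[
y(i)=\begin{cases}
w(i)/q & \text{if $i$ is rejected,}\\
w(i) & \text{if $i$ is bumped,}\\
\sv(i) & \text{if $i$ survives.}
\end{cases}
\]
\end{definition}

In other words, a loser's level is the score with which it left. Note that $y(S)=\W$ and that
\begin{equation}\label{eq:loser}
w(i)\le q\,y(i)\qquad\text{for all } i\notin S .
\end{equation}

\begin{lemma}\label{lem:local}
In every round $t$, we have $y(b)\ge y(\ell_t)$ for all $b\in C_t$. If $t$ is accepted, then moreover $y(t)\ge q\,y(\ell_t)$.
\end{lemma}

\begin{proof}
Let $b\in C_t-\ell_t$. Its score is at least the score $y(\ell_t)$ of the candidate who leaves, so
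\begin{equation}\label{eq:rule}
w(b)\ge y(\ell_t)\ \text{ if } b\ne t,\qquad\quad w(b)\ge q\,y(\ell_t)\ \text{ if } b=t .
\end{equation}
If $b$ is a dummy or is bumped later, then $y(b)=w(b)$ and we are done. Otherwise $b$ is a non-dummy survivor. By Lemma~\ref{lem:raise}, any bid $x$ with which $b$ survives gives the same $C_t$ and the same $\ell_t$, whose score is unchanged. So~\eqref{eq:rule} holds with $x$ in place of $w(b)$. The infimum of these bids $x$ is $y(b)$.
\end{proof}

The first inequality of Lemma~\ref{lem:local} makes the survivors optimal, and the second pays for the cancellations.

\begin{lemma}\label{lem:basis}
Every basis $B$ satisfies $y(B)\le y(S)=\W$.
\end{lemma}

\begin{proof}
We remove $\ell_1,\dots,\ell_n$ from $B$ in this order, never lowering $y(B)$. Suppose that $\ell_t\in B$ when its turn comes. As $\ell_t\notin A_t$, Fact~\ref{fact} gives $b\in A_t\setminus B$ such that $B-\ell_t+b$ and $A_t-b+\ell_t$ are bases. The latter set is $A_{t-1}+t-b$, so $b\in C_t$ and hence $y(b)\ge y(\ell_t)$. Replace $B$ by $B-\ell_t+b$. Since $b\in A_t$, this brings back none of $\ell_1,\dots,\ell_t$. The final basis contains no loser, so it is $S$.
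\end{proof}

\begin{lemma}\label{lem:bump}
We have $w(R)\le \W/\gamma$ and $\REV\ge\kappa\W$.
\end{lemma}

\begin{proof}
Sum $q\,y(\ell_t)\le y(t)$ over the accepted bidders $t$. Each member of $R$ occurs once on the left, and each accepted bidder lies in $R$ or $S$. Hence $q\,w(R)\le w(R)+\W$, which is the first claim. By~\eqref{eq:price}, $\REV\ge(1-\alpha)\W-\alpha\W/\gamma=\kappa\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
The utilities add up to $v(S)-\alpha v(R)-\REV$. This is non-negative, so $v(S)\ge\REV\ge\kappa\W$. Let $O$ be an optimal basis for $v$. Using $v\le w$, \eqref{eq:loser} and Lemma~\ref{lem:basis},
\[
v(O)\ \le\ v(S)+w(O\setminus S)\ \le\ v(S)+q\W\ \le\ (1+q/\kappa)\,v(S).
\]
The theorem's second inequality is just $q+\kappa\le(1+\kappa)q$.
\end{proof}

\subsection{Effective Efficiency}

The guarantees of~\cite{CFMP,BHK} in terms of bids follow at once. The difference $w(i)-q\,y(i)$ is at most $0$ outside $S$. On $S$ it is at most $w(i)-y(i)$, which is non-negative. So every basis $B$ has
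\[
w(B)\ \le\ q\,y(B)+w(S)-\W\ \le\ w(S)+\gamma\W\ \le\ q\,w(S).
\]
Thus $w(S)\ge\OPT[w]/q$. By Lemma~\ref{lem:bump}, the \emph{effective efficiency} $w(S)-\alpha w(R)$ is at least $(1-\alpha/\gamma)\OPT[w]/q$.

\section{Revenue of \M}

On bids $u$, the offline VCG mechanism selects an optimal basis $O$ and charges each non-dummy $i\in O$ the price
\[
\pi_i=\max\{u(B): B\text{ a basis},\ i\notin B\}-u(O)+u(i).
\]
The maximum is over a non-empty family, since $i\notin A_0$. Let $\VCG[u]$ be the sum of these prices.

\begin{theorem}\label{thm:rev}
Run \M{} on any bids $w$. For every $u\le w$,
\[
\REV\ \ge\ \frac{1-\alpha-\alpha/\gamma}{1+\gamma}\,\VCG[u].
\]
In particular this holds for $u=w$, and for $u=v$ if nobody underbids.
\end{theorem}

\begin{proof}
We claim that $\pi_i\le q\,y(i)$ for each non-dummy $i\in O$. If $i\notin S$, then $\pi_i\le u(i)\le q\,y(i)$, by the optimality of $O$ and~\eqref{eq:loser}.

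If $i\in S$, let $B$ attain the maximum in $\pi_i$. Fact~\ref{fact} gives $b\in B\setminus S$ such that $B-b+i$ and $S-i+b$ are bases. The first has $u$-weight at most $u(O)$, which says that $\pi_i\le u(b)$. The second has total level at most $y(S)$ by Lemma~\ref{lem:basis}, which says that $y(b)\le y(i)$. As $b\notin S$, \eqref{eq:loser} gives
\[
\pi_i\le u(b)\le q\,y(b)\le q\,y(i).
\]
This proves the claim. Summing over $O$ and applying Lemmas~\ref{lem:basis} and~\ref{lem:bump}, we get $\VCG[u]\le q\,y(O)\le q\W\le(q/\kappa)\REV$.
\end{proof}

\section{Speculators}

A \emph{speculator} is a bidder of value zero, who can profit only by being bumped. Adding speculators to the geometric bid sequence used in~\cite{CFMP} shows that our analysis loses nothing.

\begin{example}\label{ex:tight}
Fix $\rho>q$ and $k\ge1$, and put $c=1-\alpha-\alpha\sum_{j=1}^k\rho^{-j}$, so that $c>\kappa$. There are two slots. First comes an honest bidder of value $c$ who wants slot~1. It would survive with any positive bid, so it pays $0$. Everyone else wants slot~2. Speculators bid $\rho^{-k},\dots,\rho^{-1}$, then a speculator $s$ bids $2q$, and last an honest bidder bids $q$.

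Each speculator after the first bumps its predecessor, and the last bidder is rejected. We have $\ac(s)=q/\rho<1=\sv(s)$, so $s$ pays $1-\alpha$. Therefore
\[
\REV=c,\qquad \VCG[w]=q,\qquad v(S)=c,\qquad \OPT[v]=q+c .
\]
Nobody underbids, and total utility is $v(S)-\REV=0$. As $\rho\downarrow q$ and $k\to\infty$, we have $c\to\kappa$. Hence the constants $\kappa/(q+\kappa)$ in Theorem~\ref{thm:eff} and $\kappa/q$ in Theorem~\ref{thm:rev} are best possible for \M{}, for all admissible $\alpha$ and $\gamma$.
\end{example}

\section{Concluding Remarks}

Measured in levels, \M{} is an exact algorithm for finding a maximum-weight basis, and the weight of that basis is $\W$. Its revenue is at least $\kappa\W$. On the other side, $q\W$ bounds both the VCG revenue and the total bid of any independent set of losers. The efficiency and revenue guarantees are consequences of these bounds.

We have not revisited the further results of~\cite{CFMP} on speculators' strategies or on the limits of deterministic algorithms. Example~\ref{ex:tight} concerns \M{} alone, so it leaves open whether another mechanism with the same incentive properties has better constants.

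\appendix
\section{Proof of Fact~\ref{fact}}

Let $C$ be the unique circuit in $B'+e$; it contains $e$. Since $e$ is spanned by $C-e$ but not by $B-e$, some $f\in C-e$ is not spanned by $B-e$. Then $f\in B'\setminus B$, the set $B-e+f$ is a basis, and so is $B'+e-f$, because deleting $f$ destroys its only circuit. \qed

\end{document}
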